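# Almost sure quasilocality of divide and color models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the DaC($q$) model on $\mathbb Z^d$, the clusters of a random-cluster configuration with parameters $p$ and $q$ receive independent spins, spin $i$ having probability $a_i$. Outside the Potts case, the spin measure is known to be non-Gibbsian when $q\ge1$ and $p$ is large. We prove that it is nevertheless almost surely quasilocal. This holds for all $d\ge2$, $p\in(0,1)$ and $q>0$, all spin probabilities, and every translation invariant random-cluster measure. We also prove that the Gibbs variational principle holds in the same generality. The main difficulty comes from spins with $a_i<1/q$, which lead to random-cluster measures without positive association. In Häggström's original model, every spin is of this kind.

## 1. Introduction

Simple operations on a well-behaved random field can produce a measure whose conditional probabilities depend discontinuously on distant spins [3]. Dobrushin proposed that such measures should still admit a Gibbsian description once a null set of configurations is discarded. His program asks whether the discontinuities have probability zero, and whether the variational principle survives. Neither is automatic: both fail for the joint measure of the random field Ising model [14].

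We answer both questions for the $q$-divide and color model, written DaC($q$). Fix $p\in(0,1)$, $q>0$, a spin set $S=\{1,\dots,s\}$ with $s\ge2$, and positive numbers $a_1,\dots,a_s$ with sum 1. Let $Y$ be a bond configuration on $\mathbb Z^d$ drawn from a random-cluster measure $\Phi$ with parameters $p$ and $q$. Each cluster of $Y$, finite or infinite, independently receives spin $i$ with probability $a_i$. This gives a spin configuration $X$. We write $\mathbb P$ for the law of $(X,Y)$ and $\mu$ for the law of $X$, and we put
$$q_i=qa_i .$$
The case $q=1$ is Häggström's divide and color model [11]. When all $q_i$ are integers, we obtain the fuzzy Potts model [16, 12].

Bálint [1], extending [11, 12], studied the case where $q\ge1$ and $\Phi$ is unique. He showed that $\mu$ is a Gibbs measure for small $p$, and that it is not one for large $p$ unless all $q_i$ equal 1. He then asked how serious this failure is. Following [11], he proved almost sure quasilocality when no spin percolates [1, Proposition 2.9]. That hypothesis excludes the whole supercritical phase of $\Phi$.

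For the fuzzy Potts model with classes of equal size, Maes and Vande Velde [16] proved almost sure quasilocality away from points of first-order transition. Häggström and Külske [13] proved its mean-field analog for all parameters. For decimated and projected Ising measures, see Fernández, Le Ny and Redig [4], whose method relies on monotonicity.

We prove almost sure quasilocality with no restriction on the parameters, and without assuming that $\Phi$ is unique. Critical points and points of phase coexistence are therefore included. We also show that a translation invariant measure has zero relative entropy density with respect to $\mu$ exactly when it has the same conditional probabilities. We do not locate the boundary between the Gibbsian and non-Gibbsian regimes.

Given the spins, the edges in the spin $i$ region follow a random-cluster measure with cluster weight $q_i$. The task is to show that, for a typical region, no boundary condition is felt from far away. For $q_i>1$, we use the FKG inequality and a count of isolated vertices. For $q_i<1$, the FKG inequality fails, and the negative correlation that would replace it is not available; see [20] for recent bounds. We prove instead a monotonicity property of clusters, Lemma 3.4.

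The proof of that lemma borrows two ideas. One is the passage from edges to pairs of independent arcs [17], which underlies the cluster-popping algorithm for connected subgraphs [8, 10]. The other is the inductive treatment of the Lovász local lemma in [19, 18].

## 2. Definitions and main results

### 2.1. Random-cluster measures

Throughout, $d\ge2$ and $p\in(0,1)$. Let $\Lambda_n=\{-n,\dots,n\}^d$, let $\partial\Lambda_n$ be its outer vertex boundary, and put $V_n=\Lambda_n\cup\partial\Lambda_n$. Let $E_n$ be the set of edges with an endvertex in $\Lambda_n$. We identify a subgraph $G$ of $\mathbb Z^d$ with its edge set.

**Definition 2.1.** Let $Q>0$ and let $\xi$ be a partition of $\partial\Lambda_n$. The measure $\phi^\xi_{G,n,Q}$ on $\{0,1\}^{E_n}$ closes all edges outside $G$, and otherwise gives $\eta$ a weight proportional to
$$Q^{k^\xi(\eta)}\prod_{e\in G\cap E_n}p^{\eta(e)}(1-p)^{1-\eta(e)}.$$
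Here $k^\xi(\eta)$ counts the clusters of $(V_n,\eta)$ after each block of $\xi$ is merged into one vertex. We write $\xi=0$ for the partition into singletons and $\xi=1$ for the partition with one block.

We use the following standard facts [7, 9].

* **(RC1)** For $N>n$, under $\phi^\xi_{G,N,Q}$, the conditional law on $E_n$ given the other edges is $\phi^{\xi'}_{G,n,Q}$ for some $\xi'$.
* **(RC2)** Given all other edges, an edge of $G$ is open with probability $p$ or $p/(p+(1-p)Q)$. Hence each of its states has conditional probability at least some $c=c(p,Q)>0$. We use one $c$ for the finitely many values of $Q$ that occur.
* **(RC3)** If $Q\ge1$, then $\phi^0_{G,n,Q}\le\phi^\xi_{G,n,Q}\le\phi^1_{G,n,Q}$ in the stochastic order. As $n\to\infty$, the first increases to a limit $\phi^0_{G,Q}$ and the last decreases to a limit $\phi^1_{G,Q}$. These limits commute with translations of $G$.

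We also use the Burton–Keane theorem [2], in the form given in [5]. Call a random bond configuration $\eta$ *insertion tolerant* if, for each edge $e$, the law of $\eta\cup\{e\}$ is absolutely continuous with respect to that of $\eta$.

* **(BK)** A translation invariant, insertion tolerant bond configuration on $\mathbb Z^d$ has at most one infinite cluster almost surely.

**Definition 2.2.** A probability measure $\Phi$ is a *random-cluster measure for $\mathbb Z^d$* with parameters $p$ and $q$ if, for each $n$, its conditional law on $E_n$ given the other edges is $\phi^\xi_{\mathbb Z^d,n,q}$. Here $\xi$ records which vertices of $\partial\Lambda_n$ are joined by open paths outside $E_n$.

This is equivalent to [1, Definition 2.2]. Translation invariant random-cluster measures exist for all $q>0$ [9, Section 4.4]. For $q\ge1$, the free and wired measures are examples.

### 2.2. Main results

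Let $W\subset\Delta$ be finite subsets of $\mathbb Z^d$, let $\kappa\in S^W$, and let $\sigma\in S^{\mathbb Z^d}$. We write $\kappa\sigma$ for the configuration equal to $\kappa$ on $W$ and to $\sigma$ elsewhere. Every spin cylinder has positive $\mu$-probability, so we may define
$$\mu_\Delta(\kappa\mid\sigma)=\mu\big(X_W=\kappa\mid X_{\Delta\setminus W}=\sigma_{\Delta\setminus W}\big).$$

**Definition 2.3.** A configuration $\sigma$ is *good* for $\mu$ if, for all finite $W$ and all $\kappa\in S^W$, there is a number $\ell$ such that
$$\lim_{n\to\infty}\ \sup\big\{|\mu_\Delta(\kappa\mid\sigma')-\ell|:\ \Delta\supset\Lambda_n,\ \ \sigma'=\sigma\text{ on }\Lambda_n\setminus W\big\}=0 .$$
We call $\mu$ *almost surely quasilocal* if $\mu$-almost every configuration is good.

By martingale convergence, $\limsup_k\mu_{\Lambda_k}(\kappa\mid\cdot)$ is a version of the conditional probability of $X_W=\kappa$ given the spins outside $W$. It is continuous at every good configuration. Our definition therefore implies the one in [1, Definition 2.6]. Note that the distant spins of $\sigma'$ are arbitrary, and need not be typical for $\mu$.

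**Theorem 2.4.** *Let $d\ge2$, $p\in(0,1)$ and $q>0$, and let $a_1,\dots,a_s$ be arbitrary. For every translation invariant random-cluster measure $\Phi$ with parameters $p$ and $q$, the DaC($q$) measure $\mu$ is almost surely quasilocal.*

In particular, the percolation hypothesis in [1, Proposition 2.9] and [11, Proposition 3.7] can be dropped. By [15], it also follows that $\mu$ has an almost surely summable potential.

The conditional probabilities have an explicit form that does not involve $\Phi$. Put
$$\mathcal Z_n(\sigma)=\sum_\eta\ \prod_{e\in E_n}p^{\eta(e)}(1-p)^{1-\eta(e)}\prod_{C\subset\Lambda_n}q_{\sigma(C)} .$$
The sum is over those $\eta\in\{0,1\}^{E_n}$ whose open edges all join equal spins. The last product is over the clusters $C$ of $\eta$ contained in $\Lambda_n$, and $\sigma(C)$ is the spin on $C$. Define
$$\gamma_W(\kappa\mid\sigma)=\lim_{n\to\infty}\frac{\mathcal Z_n(\kappa\sigma)}{\sum_{\kappa'\in S^W}\mathcal Z_n(\kappa'\sigma)} .\tag{1}$$
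We shall see that this limit exists for every $\sigma$.

A probability measure $\nu$ on $S^{\mathbb Z^d}$ is *consistent with $\gamma$* if, for each finite $W$, the kernel $\gamma_W$ is a version of its conditional law on $W$ given the spins outside $W$. Write $H_\Delta(\nu\mid\mu)$ for the relative entropy of the marginals on $\Delta$.

**Theorem 2.5.** *Let $\mu$ be as in Theorem 2.4. Then $\mu$ is consistent with $\gamma$. For a translation invariant probability measure $\nu$ on $S^{\mathbb Z^d}$, the following are equivalent:*

1. *$H_{\Lambda_n}(\nu\mid\mu)=o(n^d)$;*
2. *$\nu$ is consistent with $\gamma$;*
3. *$H_{\Lambda_n}(\nu\mid\mu)=O(n^{d-1})$.*

*When they hold, $\nu$-almost every configuration is good for $\mu$ and is a continuity point of all the functions $\gamma_W(\kappa\mid\cdot)$.*

This covers every translation invariant phase of the fuzzy Potts model, including those that coexist at a first-order transition.

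**Corollary 2.6.** *Take any translation invariant Gibbs measure of the $q$-state Potts model on $\mathbb Z^d$, at any inverse temperature $\beta>0$. Merge its states into $s\ge2$ classes of sizes $q_1,\dots,q_s$. The resulting measure is consistent with $\gamma$, where $p=1-e^{-2\beta}$, and is concentrated on the continuity points of $\gamma$.*

## 3. Useful tools

We begin with the conditional law of the edges, as in [12] and [1, Section 3]. Let $G^{\sigma,i}$ be the set of edges whose endvertices both have spin $i$ in $\sigma$.

**Lemma 3.1.** *Let $\Delta\supset V_n$ be finite. Given $X_\Delta=\sigma_\Delta$, the law of $Y_{E_n}$ is a mixture over $\xi$ of the measures*
$$\bigotimes_{i\in S}\phi^\xi_{G^{\sigma,i},n,q_i}.$$
*Here the disjoint subgraphs $G^{\sigma,i}$ are sampled independently and all other edges are closed.*

*Proof.* Condition also on the edges outside $E_n$, and let $\xi$ be the partition they induce. Its blocks are monochromatic.

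Given $Y$, the probability of $X_\Delta=\sigma_\Delta$ is zero unless $\sigma$ is constant on the intersection of $\Delta$ with each cluster. In that case it is the product of $a_{\sigma(C)}$ over the clusters $C$ meeting $\Delta$. Clusters that miss $V_n$ do not depend on $Y_{E_n}$. Hence $Y_{E_n}=\eta$ has conditional weight
$$\prod_{e\in E_n}p^{\eta(e)}(1-p)^{1-\eta(e)}\prod_{C\cap V_n\ne\emptyset}qa_{\sigma(C)}$$
if all open edges of $\eta$ join equal spins, and weight zero otherwise. This expression factorizes over the spins. ∎

Let $I_W$ be the event that all edges incident to $W$ are closed, and put $a(\kappa)=\prod_{x\in W}a_{\kappa(x)}$. On $I_W$, the spins in $W$ are independent of each other and of everything else. Thus
$$\mu_\Delta(\kappa\mid\sigma)=a(\kappa)\,\frac{\mathbb P(I_W\mid X_{\Delta\setminus W}=\sigma_{\Delta\setminus W})}{\mathbb P(I_W\mid X_\Delta=(\kappa\sigma)_\Delta)} .\tag{2}$$
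The numerator does not depend on $\kappa$. If $W\subset\Lambda_n$ and $\Delta\supset V_n$, then Lemma 3.1 and (RC2) give
$$\mu_\Delta(\kappa\mid\sigma)\ge a(\kappa)\,c^{2d|W|}.\tag{3}$$
Formula (2) reduces our problem to a question about boundary conditions.

**Definition 3.2.** A subgraph $G$ is *$Q$-stable* if, for every cylinder event $\mathcal A$,
$$\max_\xi\phi^\xi_{G,n,Q}(\mathcal A)-\min_\xi\phi^\xi_{G,n,Q}(\mathcal A)\longrightarrow0\qquad(n\to\infty).$$
A spin configuration $\sigma$ is *regular* if $G^{\sigma,i}$ is $q_i$-stable for every $i$.

Every subgraph is 1-stable. For $Q>1$, (RC3) shows that $G$ is $Q$-stable if and only if $\phi^0_{G,Q}=\phi^1_{G,Q}$. From here through Lemma 3.7, **we assume that $0<Q<1$**, and we work towards a criterion for this case.

Let $\Gamma=(V,E)$ be a finite graph, with multiple edges allowed and with a fixed linear order on $V$. Under $\mathbf P$, each edge $e$ is open independently with a probability $p_e\in[0,1]$. We write $\mathbf E$ for the corresponding expectation. For $U\subset V$, let $k_U$ be the number of clusters contained in $U$, and put
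$$Z(U)=\mathbf E[Q^{k_U}],\qquad \phi_U=\frac{Q^{k_U}}{Z(U)}\,\mathbf P .$$
So $\phi_U$ is the random-cluster measure in which the vertices outside $U$ are wired together.

For $x\in U$ we have $k_U=k_{U\setminus x}+\mathbb I\{x\not\leftrightarrow V\setminus U\}$. Therefore
$$\rho_x(U):=\frac{Z(U)}{Z(U\setminus x)}=Q+(1-Q)\,\phi_{U\setminus x}(x\leftrightarrow V\setminus U)\in[Q,1].\tag{4}$$
For disjoint vertex sets $A$ and $B$, let $\chi(A,B)$ be the product of $1-p_e$ over the edges between them.

**Lemma 3.3.** *For $y\in T\subset V$ there are numbers $\lambda(y,T)\ge0$, depending only on $Q$, on $y$, and on the ordered weighted subgraph induced by $T$, such that*
$$Z(U)=Z(U\setminus y)-\sum_{T:\ y\in T\subset U}\lambda(y,T)\,\chi(T,V\setminus T)\,Z(U\setminus T)\qquad(y\in U\subset V).\tag{5}$$

*Proof.* Replace each edge $e$ by two opposite arcs, each open independently with probability $p_e$. A *search* of $U$ is a listing $x_1,\dots,x_m$ of $U$ in which each $x_j$ is determined by the states of the arcs leaving $x_1,\dots,x_{j-1}$. Call $x_j$ *trapped* if no open directed path leads from it to $(V\setminus U)\cup\{x_1,\dots,x_{j-1}\}$. Let $L$ be the number of trapped vertices. We claim that, for every graph, every $U$ and every search,
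$$\mathbf E[Q^L]=Z(U).\tag{6}$$

We use induction on $|U|$, the case $U=\emptyset$ being trivial. Put $x=x_1$ and $R=V\setminus U$. Let $L'$ count the trapped vertices among $x_2,\dots,x_m$. Given the arcs leaving $x$, this shorter list is a search of $U\setminus x$, with the same notion of being trapped. Hence $\mathbf E[Q^{L'}]=Z(U\setminus x)$, and
$$\mathbf E[Q^L]=Z(U\setminus x)-(1-Q)\,\mathbf E[Q^{L'};\ x\text{ is trapped}].\tag{7}$$
By (4), it remains to show that
$$\mathbf E[Q^{L'};\ x\text{ is trapped}]=\mathbf E[Q^{k_{U\setminus x}};\ x\not\leftrightarrow R].\tag{8}$$

Let $\vec K\supset R$ be the set of vertices from which an open directed path leads to $R$. Let $K\supset R$ be the set of vertices connected to $R$ in the undirected model. These sets have the same law. Indeed, each can be grown from $R$ by testing edges between the current set and its complement, and no edge is tested twice. The events in (8) are $\{x\notin\vec K\}$ and $\{x\notin K\}$.

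Fix $D\supset R$ with $x\notin D$. The event $\{\vec K=D\}$ says that every vertex of $D$ leads to $R$ inside $D$, and that all arcs from $D^c$ to $D$ are closed. Condition on this event and on the arcs leaving the vertices of $D\cup\{x\}$. The remaining arcs inside $D^c$ keep their original law.

No vertex of $D$ is trapped, and open paths starting in $D^c$ stay in $D^c$. Moreover, the order in which the vertices of $D^c\setminus x$ are listed is a search of that set in the induced graph $\Gamma[D^c]$. By induction, the conditional mean of $Q^{L'}$ is $Z_{\Gamma[D^c]}(D^c\setminus x)$. This is also the conditional mean of $Q^{k_{U\setminus x}}$ given $K=D$. Summing over $D$ proves (8), and hence (6).

Now use the following search. Start with $x_1=y$. At each step, take the smallest unlisted vertex of $U$ that receives an open arc from a listed vertex. If there is none, take the smallest unlisted vertex of $U$.

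Let $\vec T$ be the set of vertices reachable from $y$. Then $y$ is trapped exactly when $\vec T\subset U$. For $T\subset U$, the event $\{\vec T=T\}$ is the intersection of two independent events. The first is that all arcs from $T$ to $V\setminus T$ are closed. The second, $\mathcal B_T$, is that all of $T$ is reachable from $y$ inside $T$.

On $\{\vec T=T\}$ the search lists $T$ first, and the number $L_T$ of trapped vertices in $T\setminus y$ is determined by the arcs inside $T$. Given the arcs leaving the vertices of $T$, the rest of the list is a search of $U\setminus T$. So (6) gives
$$\mathbf E[Q^{L'};\ \vec T=T]=\mathbf E[Q^{L_T};\ \mathcal B_T]\ \chi(T,V\setminus T)\ Z(U\setminus T).$$
Substituting in (7) proves (5), with $\lambda(y,T)=(1-Q)\,\mathbf E[Q^{L_T};\mathcal B_T]$. ∎

The positivity of these coefficients gives two monotonicity properties. The second says that removing vertices from the wired set makes the cluster of the remaining ones larger.

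**Lemma 3.4.**

*(a) For fixed $y$, the ratio $\rho_y(U)$ is nonincreasing in $U\ni y$.*

*(b) Fix $R\subset V$. For $U\subset V\setminus R$, let $K_U\supset R$ be the set of vertices joined to $R$ by open paths inside $U\cup R$. For every increasing function $f$ of a vertex set, the mean of $f(K_U)$ under $\phi_U$ is nondecreasing in $U$.*

*Proof.* Abbreviate $\lambda_T=\lambda(y,T)\chi(T,V\setminus T)$.

(a) Let $y\in U'\subset U$, and use induction on $|U|$. By (5),
$$\rho_y(U)=1-\sum_{y\in T\subset U}\lambda_T\,\frac{Z(U\setminus T)}{Z(U\setminus y)} .$$
Remove the vertices of $T\setminus y$ one at a time. This writes the last ratio as a product of factors $1/\rho_z(U\setminus T')$, with $y\in T'\subset T$ and $z\in T\setminus T'$. If $T\subset U'$, then by induction each factor is at least $1/\rho_z(U'\setminus T')$. The terms with $T\not\subset U'$ are nonnegative. Hence $\rho_y(U)\le\rho_y(U')$.

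(b) Put $Z_f(U)=\mathbf E[Q^{k_U}f(K_U)]$. For $R\subset K\subset R\cup U$, let $\pi(K)$ be the probability that every vertex of $K$ is joined to $R$ inside $K$. On $\{K_U=K\}$, the clusters contained in $U$ are exactly the clusters of $\Gamma-K$ contained in $U\setminus K$. Therefore
$$Z_f(U)=\sum_K f(K)\,\pi(K)\,\chi(K,U\setminus K)\,Z_{\Gamma-K}(U\setminus K).\tag{9}$$

Fix $y\in U$. In each term with $y\notin K$, apply (5) in the graph $\Gamma-K$. The numbers $\lambda(y,T)$ are the same in that graph, and for $T\subset U\setminus K$ we have
$$\chi(K,U\setminus K)\,\chi\big(T,V\setminus(K\cup T)\big)=\chi\big(K,U\setminus(K\cup T)\big)\,\chi(T,V\setminus T).$$
Summing over $K$ and using (9) for $U\setminus T$, we obtain
$$\mathbf E[Q^{k_U}f(K_U);\ y\notin K_U]=\mathbf E[Q^{k_{U\setminus y}}f(K_U);\ y\notin K_U]-\sum_{y\in T\subset U}\lambda_T\,Z_f(U\setminus T).$$
On $\{y\in K_U\}$ we have $k_U=k_{U\setminus y}$. Also, $K_U\supset K_{U\setminus y}$ always. It follows that
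$$Z_f(U)\ge Z_f(U\setminus y)-\sum_{y\in T\subset U}\lambda_T\,Z_f(U\setminus T).$$

Let $\bar f=Z_f/Z$. By induction on $|U|$, we may assume that $\bar f(U\setminus T)\le\bar f(U\setminus y)$ for every $T\ni y$. Then
$$Z_f(U)\ge\bar f(U\setminus y)\Big(Z(U\setminus y)-\sum_{y\in T\subset U}\lambda_TZ(U\setminus T)\Big)=\bar f(U\setminus y)\,Z(U).$$
Thus $\bar f(U)\ge\bar f(U\setminus y)$, as required. ∎

The ratios $\rho$ determine all local probabilities. Let $F$ be an edge set whose endvertices form the set $A=\{x_1,\dots,x_m\}\subset U$. For $\omega\in\{0,1\}^F$, a superscript $\omega$ will mean that $p_e$ is replaced by $\omega(e)$ for $e\in F$. Edges inside $A$ do not affect $k_{U\setminus A}$, so $Z^\omega(U\setminus A)$ does not depend on $\omega$. Hence
$$\phi_U(\eta_F=\omega)=\frac{\mathbf P(\eta_F=\omega)\,r_U(\omega)}{\mathbf E[r_U(\eta_F)]},\tag{10}$$
where
$$r_U(\omega)=\frac{Z^\omega(U)}{Z^\omega(U\setminus A)}=\prod_{l=1}^m\rho^\omega_{x_l}\big(U\setminus\{x_1,\dots,x_{l-1}\}\big).$$

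**Corollary 3.5.** *For every subgraph $G$ of $\mathbb Z^d$, the measures $\phi^1_{G,n,Q}$ converge weakly to a limit $\phi^1_{G,Q}$, which commutes with translations of $G$.*

*Proof.* For finite $U\subset\mathbb Z^d$, the quantity $Z(U)$ involves only the edges of $G$ that meet $U$. It can be computed in any finite graph containing them, and $\phi^1_{G,n,Q}=\phi_{\Lambda_n}$. By (4) and Lemma 3.4(a), each factor of $r_U(\omega)$ decreases to a positive limit as $U\uparrow\mathbb Z^d$. The limit does not depend on the exhausting sequence. Now apply (10). ∎

Next we compare arbitrary boundary conditions. The important feature of the following bound is that its right side involves only the wired measure.

**Lemma 3.6.** *Let $F$ and $D$ be disjoint subsets of $G\cap E_N$, and let $\zeta\in\{0,1\}^D$. Suppose that the set $A$ of endvertices of $F$ lies in $\Lambda_N$, and let $y\in\Lambda_N\setminus A$. Write $\psi^\xi=\phi^\xi_{G,N,Q}(\,\cdot\mid\eta_D=\zeta)$. Then, for every event $\mathcal A$ determined by $F$ and all $\xi,\xi'$,*
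$$|\psi^\xi(\mathcal A)-\psi^{\xi'}(\mathcal A)|\le C_F\sum_{x\in A}\psi^1\big(x\leftrightarrow\partial\Lambda_N,\ x\not\leftrightarrow y\text{ in }\Lambda_N\big),$$
*where $C_F$ depends only on $p$, $Q$ and $|F|$.*

*Proof.* Let $\Gamma$ have vertex set $V_N$ and the edges of $G\cap E_N$. Put $p_e=\zeta(e)$ on $D$ and $p_e=p$ elsewhere. Add an edge with $p_e=1$ between any two vertices in the same block of $\xi$. Set
$$U_1=V_N\setminus y,\qquad U_0=\Lambda_N\setminus y .$$
Since $k_{U_1}=k_{V_N}-1$, we have $\phi_{U_1}=\psi^\xi$ on the original edges. We also have $\phi_{\Lambda_N}=\psi^1$. The measure $\phi_{U_0}$ does not depend on $\xi$, so it suffices to compare $\phi_{U_1}$ with $\phi_{U_0}$.

We compare the factors in (10). Fix $\omega$ and $l$, and put
$$x=x_l,\qquad R=\{y,x_1,\dots,x_{l-1}\},\qquad U_j'=U_j\setminus\{x_1,\dots,x_l\}\quad(j=0,1).$$
Let $J_j$ be the event that $x$ has an open edge to the set $K_{U_j'}$ grown from $R$. Thus $J_1=\{x\leftrightarrow R\}$ and $J_0=\{x\leftrightarrow R\text{ in }\Lambda_N\}$.

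Given $K_{U'_j}=K$, the edges between $x$ and $K$ do not affect $k_{U_j'}$, so they retain their product law. Hence $\phi^\omega_{U_j'}(J_j)$ is the mean of the increasing function $1-\chi^\omega(\{x\},K)$ at $K=K_{U'_j}$. Lemma 3.4(b) gives
$$\phi^\omega_{U_1'}(J_1)\ge\phi^\omega_{U_0'}(J_0).$$
Let $\mathcal D_x$ be the event on the right side of the lemma. By Lemma 3.4(a), (4) and the last display,
$$0\le\rho^\omega_x(U_0'\cup x)-\rho^\omega_x(U_1'\cup x)\le\phi^\omega_{U_0'}(x\leftrightarrow R\cup\partial\Lambda_N)-\phi^\omega_{U_0'}(J_0)\le\phi^\omega_{U_0'}(\mathcal D_x).$$

We have $0\le k_{\Lambda_N}-k_{U_0'}\le|A|+1$. Together with (RC2), this yields
$$\phi^\omega_{U_0'}(\mathcal D_x)\le Q^{-|A|-1}\,\psi^1(\mathcal D_x\mid\eta_F=\omega)\le Q^{-|A|-1}c^{-|F|}\,\psi^1(\mathcal D_x).$$
All factors in (10) lie in $[Q,1]$. Consequently,
$$|r_{U_1}(\omega)-r_{U_0}(\omega)|\le\delta:=Q^{-|A|-1}c^{-|F|}\sum_{x\in A}\psi^1(\mathcal D_x),$$
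and both $r_{U_1}$ and $r_{U_0}$ are at least $Q^{|A|}$. By (10), $|\phi_{U_1}(\mathcal A)-\phi_{U_0}(\mathcal A)|\le2\delta Q^{-|A|}$. ∎

This bound is small when the wired measure has a unique infinite cluster that very probably contains $y$. We can arrange the latter by conditioning near $y$. If $y$ is far away, such conditioning has little effect under an extremal boundary condition.

To make this precise, call $y$ an *$(\varepsilon,r)$-seed* of $G$ if there is a configuration $\zeta$ on $D=G\cap(y+E_r)$ such that
$$\phi^1_{G,Q}(y\leftrightarrow\infty\mid\eta_D=\zeta)\ge1-\varepsilon .$$

**Lemma 3.7.** *The subgraph $G$ is $Q$-stable in each of the following cases.*

*(a) The measure $\phi^1_{G,Q}$ almost surely has no infinite cluster.*

*(b) The measure $\phi^1_{G,Q}$ almost surely has at most one infinite cluster, and for every $\varepsilon>0$ there is an $r$ such that $G$ has infinitely many $(\varepsilon,r)$-seeds.*

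*Proof.* Let $\mathcal A$ be determined by a finite set $F\subset G$ with set of endvertices $A$. Let $M_n$ and $m_n$ be the maximum and minimum of $\phi^\xi_{G,n,Q}(\mathcal A)$ over $\xi$. By (RC1), $M_n$ decreases to a limit $M$ and $m_n$ increases to a limit $m$. We must show that $M=m$.

The cylinder events $\{x\leftrightarrow\partial\Lambda_N,\ x\not\leftrightarrow y\text{ in }\Lambda_N\}$ decrease to $\{x\leftrightarrow\infty,\ x\not\leftrightarrow y\}$. Fix $D$, $\zeta$ and $y$, and put $O=\{\eta_D=\zeta\}$. Lemma 3.6 and Corollary 3.5 give
$$\limsup_{N\to\infty}\ \max_{\xi,\xi'}\big|\phi^\xi_{G,N,Q}(\mathcal A\mid O)-\phi^{\xi'}_{G,N,Q}(\mathcal A\mid O)\big|\le C_F\sum_{x\in A}\phi^1_{G,Q}(x\leftrightarrow\infty,\ x\not\leftrightarrow y\mid O).\tag{11}$$
In case (a), take $D=\emptyset$. The right side vanishes, so $M=m$.

In case (b), fix $\varepsilon$ and the corresponding $r$, and put $\delta=c^{|E_r|}$. Choose $n$ such that
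$$A\subset\Lambda_n,\qquad M_n\le M+\varepsilon\delta,\qquad m_n\ge m-\varepsilon\delta .$$
Then choose an $(\varepsilon,r)$-seed $y\notin A$ so far away that its set $D$ is disjoint from $E_n$. By uniqueness of the infinite cluster, the right side of (11) is at most $C_F|A|\varepsilon$.

For large $N$, let $\psi$ be a measure $\phi^\xi_{G,N,Q}$ that attains $M_N$. By (RC1), conditioning $\psi$ on $O^c$ leaves the probability of $\mathcal A$ at most $M_n$. Hence
$$M\le\psi(\mathcal A)\le\psi(O)\,\psi(\mathcal A\mid O)+(1-\psi(O))\,M_n .$$
Since $\psi(O)\ge\delta$ by (RC2), we get $\psi(\mathcal A\mid O)\ge M_n-\varepsilon\ge M-\varepsilon$. In the same way, a measure $\psi'$ attaining $m_N$ satisfies $\psi'(\mathcal A\mid O)\le m+\varepsilon$. Now (11) gives $M-m\le(2+C_F|A|)\varepsilon$, and $\varepsilon$ was arbitrary. ∎

We return to the spin model. By (RC3) and Corollary 3.5, the wired limits $\phi^1_{G,Q}$ are now available for all $Q>0$.

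**Lemma 3.8.** *The limit (1) exists for every $\sigma$. Suppose that every configuration differing from $\sigma$ at finitely many vertices, including $\sigma$ itself, is regular. Then $\sigma$ is good for $\mu$, with $\ell=\gamma_W(\kappa\mid\sigma)$, and each $\gamma_W(\kappa\mid\cdot)$ is continuous at $\sigma$.*

*Proof.* Let $W\subset\Lambda_n$, and put $\theta_n(\sigma)=\prod_i\phi^1_{G^{\sigma,i},n,q_i}(I_W)$. This converges to a limit $\theta(\sigma)\ge c^{2d|W|}$.

The product $\mathcal Z_n(\kappa\sigma)\theta_n(\kappa\sigma)$ is the part of the sum $\mathcal Z_n(\kappa\sigma)$ in which $I_W$ occurs. It equals $a(\kappa)$ times a quantity independent of $\kappa$. So (1) exists, and $\gamma_W(\kappa\mid\sigma)$ is proportional in $\kappa$ to $a(\kappa)/\theta(\kappa\sigma)$.

Suppose that $\sigma'=\sigma$ on $V_n\setminus W$ and that $\Delta\supset V_n$. By (RC1) and Lemma 3.1, both $\theta(\kappa\sigma')$ and $\mathbb P(I_W\mid X_\Delta=(\kappa\sigma')_\Delta)$ lie between
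$$\prod_i\min_\xi\phi^\xi_{G^{\kappa\sigma,i},n,q_i}(I_W)\qquad\text{and}\qquad\prod_i\max_\xi\phi^\xi_{G^{\kappa\sigma,i},n,q_i}(I_W).$$
Since $\kappa\sigma$ is regular, both bounds converge to $\theta(\kappa\sigma)>0$. This holds for all $\kappa\in S^W$, so the assertions follow from (2) and the formula for $\gamma_W$. ∎

The last lemma is the classical entropy argument from the proof of [6, Theorem 15.37].

**Lemma 3.9.** *Let $\nu$ be translation invariant, with $H_{\Lambda_n}(\nu\mid\mu)=o(n^d)$. For each finite $W$ there are finite sets $\Delta_k\supset\Lambda_k$ such that, for all $\kappa\in S^W$,*
$$\mu_{\Delta_k}(\kappa\mid\cdot)\longrightarrow\nu(X_W=\kappa\mid X_{W^c})\qquad\text{in }L^1(\nu).$$
*In particular, $\nu(X_W=\kappa\mid X_{W^c})\ge a(\kappa)c^{2d|W|}$ almost surely.*

*Proof.* Write $H(\Delta)=H_\Delta(\nu\mid\mu)$. This is increasing in $\Delta$ and invariant under translations. Fix $k$ with $W\subset\Lambda_k$. Place disjoint translates $z_1+\Lambda_k,\dots,z_J+\Lambda_k$ in $\Lambda_n$, with $J$ of order $n^d$. Let $B_j$ be the union of the first $j$ of them. Then
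$$\sum_{j=1}^J\big[H(B_j)-H(B_j\setminus(z_j+W))\big]\le\sum_{j=1}^J\big[H(B_j)-H(B_{j-1})\big]\le H(\Lambda_n).$$
For large $n$, some term on the left is at most $1/k$. Translating by $-z_j$, we obtain $\Delta_k\supset\Lambda_k$ with $H(\Delta_k)-H(\Delta_k\setminus W)\le1/k$.

By the chain rule and Pinsker's inequality,
$$\mu_{\Delta_k}(\kappa\mid\cdot)-\nu(X_W=\kappa\mid X_{\Delta_k\setminus W})\longrightarrow0\qquad\text{in }L^1(\nu).$$
The second term converges in $L^2(\nu)$ to $\nu(X_W=\kappa\mid X_{W^c})$. Indeed, its distance from that limit is at most the corresponding distance for $\Lambda_k$, which tends to zero by martingale convergence. The final assertion follows from (3). ∎

## 4. Proofs of the main results

Both theorems rest on the following proposition.

**Proposition 4.1.** *Let $\nu$ be translation invariant, with $H_{\Lambda_n}(\nu\mid\mu)=o(n^d)$. Then, for $\nu$-almost every $\sigma$, both $\sigma$ and all its finite modifications are regular.*

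*Proof.* By the lower bound in Lemma 3.9, the law of any fixed finite modification of $\sigma$ has a bounded density with respect to $\nu$. There are countably many modifications. So it suffices to fix $i$ and show that $G^\sigma:=G^{\sigma,i}$ is almost surely $Q$-stable, where $Q=q_i$. There is nothing to prove if $Q=1$.

*The case $Q<1$.* Draw $\sigma$ from $\nu$, and then draw $\eta$ from $\phi^1_{G^\sigma,Q}$. By Corollary 3.5, the law of $\eta$ is translation invariant. We show that it is insertion tolerant.

Fix an edge $e$, and let $\sigma^*$ be obtained from $\sigma$ by giving both endvertices of $e$ spin $i$. Then $G^{\sigma^*}$ contains $G^\sigma$ and $e$, and it has at most $4d$ additional edges. The measure $\phi^1_{G^\sigma,Q}$ is $\phi^1_{G^{\sigma^*},Q}$ conditioned on these edges being closed, since this is true in finite volume. By (RC2), for every event $\mathcal A$,
$$\phi^1_{G^\sigma,Q}\big(\eta\cup\{e\}\in\mathcal A\big)\le c^{-4d-1}\,\phi^1_{G^{\sigma^*},Q}(\mathcal A).$$
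The law of $\sigma^*$ has a bounded density with respect to $\nu$, so integrating proves insertion tolerance. By (BK), for $\nu$-almost every $\sigma$, the measure $\phi^1_{G^\sigma,Q}$ almost surely has at most one infinite cluster.

If this measure has no infinite cluster, Lemma 3.7(a) applies. Otherwise, some vertex $y$ has $\phi^1_{G^\sigma,Q}(y\leftrightarrow\infty)>0$. By Lévy's zero–one law, for every $\varepsilon>0$ there is an $r$ such that $y$ is an $(\varepsilon,r)$-seed.

For fixed $\varepsilon$ and $r$, the seeds of $G^\sigma$ form a translation invariant random subset of $\mathbb Z^d$. Such a set is almost surely empty or infinite. Applying this to all $r$ and all rational $\varepsilon$, we see that Lemma 3.7(b) applies almost surely.

*The case $Q>1$.* Fix a spin $j\ne i$, write $I_x=I_{\{x\}}$, and consider
$$T_n=\sum_{x\in\Lambda_n}\mathbb I_{I_x}\Big(\frac{\mathbb I\{X(x)=i\}}{a_i}-\frac{\mathbb I\{X(x)=j\}}{a_j}\Big).$$
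Under $\mathbb P$ and given $Y$, the summands are independent and centered. They are bounded in absolute value by $b=\max(1/a_i,1/a_j)$. Hoeffding's lemma gives
$$\mathbb E\,e^{tT_n}\le e^{t^2b^2|\Lambda_n|/2}\qquad(t\in\mathbb R).\tag{12}$$

For $u\in\{0,1\}$, define a law $\mathbb Q^u_n$ for $(X_{V_n},Y_{E_n})$ as follows. Draw the spins $\sigma$ from $\nu$, and then draw the edges from
$$\phi^u_{G^{\sigma},n,Q}\otimes\bigotimes_{l\ne i}\phi^1_{G^{\sigma,l},n,q_l}.$$
Changing $\xi$ changes $k^\xi$ by at most $|\partial\Lambda_n|$. By Lemma 3.1, this conditional edge law therefore has density at most $e^{Cn^{d-1}}$ with respect to the one under $\mathbb P$. The relative entropy of $\mathbb Q^u_n$ with respect to the marginal of $\mathbb P$ is thus at most
$$H_{\Lambda_{n+1}}(\nu\mid\mu)+Cn^{d-1}=o(n^d).$$
The entropy inequality and (12) give
$$t\,\mathbb Q^u_n(T_n)\le o(n^d)+t^2b^2|\Lambda_n|/2\qquad(t\in\mathbb R).$$
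Taking $t$ small, of either sign, shows that $\mathbb Q^u_n(T_n)=o(n^d)$.

The spin $j$ terms of $T_n$ have the same mean for $u=0$ and $u=1$. Since $I_x$ is a decreasing event, (RC3) and translation invariance yield
$$\begin{aligned}\mathbb Q^0_n(T_n)-\mathbb Q^1_n(T_n)&=\frac1{a_i}\sum_{x\in\Lambda_n}\int\big[\phi^0_{G^\sigma,n,Q}(I_x)-\phi^1_{G^\sigma,n,Q}(I_x)\big]\,d\nu(\sigma)\\&\ge\frac{|\Lambda_n|}{a_i}\int\big[\phi^0_{G^\sigma,Q}(I_{\mathbf 0})-\phi^1_{G^\sigma,Q}(I_{\mathbf 0})\big]\,d\nu(\sigma).\end{aligned}$$
Here the brackets vanish at vertices whose spin is not $i$. The last integrand is nonnegative, and the left side is $o(n^d)$. Hence, almost surely, $G=G^\sigma$ satisfies $\phi^0_{G,Q}(I_x)=\phi^1_{G,Q}(I_x)$ for every $x$.

For an edge $e\in G$ with endvertex $x$, we have
$$\phi^u_{G,Q}(I_x)=\phi^u_{G,Q}(e\text{ is closed})\ \phi^u_{G\setminus e,Q}(I_x).$$
Both factors are positive, and each is at least as large for $u=0$ as for $u=1$. Equality of the products therefore forces equality of the first factors. The measures $\phi^0_{G,Q}\le\phi^1_{G,Q}$ thus have the same single-edge marginals, so they are equal. Hence $G$ is $Q$-stable. ∎

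*Proof of Theorem 2.4.* Apply Proposition 4.1 with $\nu=\mu$, and then apply Lemma 3.8. ∎

*Proof of Theorem 2.5.* Assume 1. By Proposition 4.1 and Lemma 3.8, $\nu$-almost every $\sigma$ is good for $\mu$ and is a continuity point of $\gamma$. At every such $\sigma$, with $\Delta_k$ as in Lemma 3.9,
$$\mu_{\Delta_k}(\kappa\mid\sigma)\longrightarrow\gamma_W(\kappa\mid\sigma).$$
Comparing with the limit in Lemma 3.9 proves 2. Taking $\nu=\mu$ shows in particular that $\mu$ is consistent with $\gamma$.

Assume 2, and let $\kappa\in S^{\Lambda_n}$ and $N>n$. Restrict the sum $\mathcal Z_N(\kappa\sigma)$ to configurations in which all edges between $\Lambda_n$ and $\partial\Lambda_n$ are closed. By (RC2), this multiplies it by a factor between $e^{-Cn^{d-1}}$ and 1. The restricted sum is a function of $\kappa$ times a function of the spins outside $\Lambda_n$. It follows from (1) that
$$\gamma_{\Lambda_n}(\kappa\mid\sigma)\le e^{2Cn^{d-1}}\,\gamma_{\Lambda_n}(\kappa\mid\sigma')\qquad\text{for all }\sigma,\sigma'.$$
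Integrate $\sigma$ with respect to $\nu$ and $\sigma'$ with respect to $\mu$. This gives
$$\nu(X_{\Lambda_n}=\kappa)\le e^{2Cn^{d-1}}\mu(X_{\Lambda_n}=\kappa),$$
which proves 3. Finally, 3 implies 1. ∎

*Proof of Corollary 2.6.* Let $\Phi$ be the free random-cluster measure, and put $a_i=q_i/q$. Then $\mu$ is the image of the free Potts Gibbs measure under the merging of states [7, 12].

The marginals on $\Lambda_n$ of any two Potts Gibbs measures at the same temperature differ by a factor of at most $e^{Cn^{d-1}}$. The same bound holds for their images. So the measure in the corollary satisfies condition 3 of Theorem 2.5, and that theorem applies. ∎
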